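# A short proof that the first two η-inverted motivic stems vanish

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Röndigs's theorem that the first and second homotopy groups of the $\eta$-inverted motivic sphere vanish over every field of characteristic not two. The proof is a parity argument for the action of $\mathbb G_m$ on symplectic $K$-theory by rescaling forms. It is integral and treats all such fields at once.

## 1. Introduction

Let $\eta\in\pi_{1,1}\mathbf 1$ be the class of the Hopf map $\mathbb A^2\smallsetminus 0\to\mathbb P^1$.

**Theorem** (Röndigs [R1]). *Let $F$ be a field of characteristic not two. For every integer $n$,*
$$\pi_{n+1,n}\mathbf 1[\eta^{-1}]=\pi_{n+2,n}\mathbf 1[\eta^{-1}]=0 .$$
*The corresponding Nisnevich homotopy sheaves vanish as well.*

### Previous proofs

Röndigs's proof has two parts. Away from 2 it uses real realization and the splitting of $ko\wedge ko$. At 2 it uses the completeness theorem of Hu–Kriz–Ormsby, together with the slices of the sphere, their differentials and the convergence theorem from [RSØ]. Bachmann [Bac] simplified the first part using his comparison with real étale homotopy theory.

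Higher stems were computed over particular classes of fields, in some cases after 2-completion, in [GI, AM, Wil, OR]. The strongest result in characteristic not two is due to Bachmann and Hopkins [BH]. They compute all the groups using a fibre sequence
$$\mathbf 1[\eta^{-1}]_{(2)}\to \mathrm{kw}_{(2)}\to\Sigma^4\mathrm{kw}_{(2)}.$$
Their proof requires Adams operations on hermitian $K$-theory, a completeness theorem, the Milnor conjecture and the motivic Steenrod algebra. Röndigs has recently treated characteristic two [R2].

### What is new

The new contribution is the proof. Beyond the construction of $\mathbf{SH}(F)$ and classical topology, it has two inputs: Morel's stable connectivity theorem, and the basic properties of hermitian $K$-theory. Both are already prerequisites in [R1] and [BH].

We use no motivic cohomology, Steenrod operations, Milnor conjecture, slices, completions or realization functors. We do not even use Morel's computation of $\pi_{n,n}\mathbf 1$. We do not recover the higher stems computed in [BH].

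The idea is as follows. An action of $\mathbb G_m$ on $X$ gives an operator $\theta$ of the same degree as $\eta$. Inverting $\theta$ defines a homology theory $h_*$ with two properties.

1. Its classes come from $S^1$-stable maps. For the connected symplectic $K$-theory spectrum $E$, such maps are detected by shifted Witt groups of $F$. This gives $h_3(E)=h_4(E)=0$.
2. On a representation sphere, $\theta$ is $\eta$ if the total weight is odd and $0$ if it is even.

The bottom cell of $E$ is a copy of $S^{4,2}$ of odd weight, and the other cells in the relevant range have even weight. So $h_3(E)$ and $h_4(E)$ are the two groups in the theorem.

Several ingredients come from earlier work. Asok and Fasel [AF] compared low-dimensional spheres with hermitian $K$-theory spaces. The description of $B\mathrm{Sp}_{2n}/B\mathrm{Sp}_{2n-2}$ as a Thom space is classical, and appears motivically in [PW]. Lemma 2 is a form of Morel's relations $\langle t\rangle=1+\eta[t]$ and $\langle t\rangle^2=1$ [M1]. The parity argument grew out of the relation $\eta\nu=0$ of Dugger and Isaksen [DI], which we do not use.

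## 2. Conventions and inputs

A *space* or *spectrum* means a Nisnevich sheaf of spaces or of $S^1$-spectra on smooth $F$-schemes, in the $\infty$-categorical sense. It is not assumed to be $\mathbb A^1$-invariant. A pointed space is also regarded as a spectrum through $\Sigma^\infty$. The notation $Y/X$ denotes a cofibre of spectra.

Let $L$ be the $\mathbb A^1$-localization of spectra, and put $[X,Y]_{\mathbb A^1}=[X,LY]$. Let $\sigma$ be the canonical functor from spectra to $\mathbf{SH}(F)$. It is symmetric monoidal, preserves colimits and inverts $\mathbb A^1$-equivalences.

Let $G$ be the fibre of the map of spectra $\mathbb G_{m+}\to S^0$. It is a direct summand of $\mathbb G_{m+}$, equivalent to the suspension spectrum of $(\mathbb G_m,1)$. Write $G^j$ for its $j$-th smash power, so that $\sigma(G^j\wedge S^i)=S^{i+j,j}$.

We use the following standard facts.

**(A) Stabilization** [M1, §5]. By the construction of $\mathbf{SH}(F)$, for every spectrum $X$,
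$$[\sigma(G^j\wedge S^i),\sigma X]=\operatorname*{colim}_m\,[G^{m+j}\wedge S^i,\;G^m\wedge X]_{\mathbb A^1}.$$

**(B) Connectivity** [M2, Theorem 6.1.8], [Hoy, §2.1]. If the homotopy sheaves of $X$ vanish below degree $d$, so do those of $LX$.

Write $X\ge d$ if $\sigma X$ lies in the subcategory generated under colimits and extensions by the objects $\Sigma^{p,q}U_+$, with $U$ smooth and $p-q\ge d$. Every pointed space is $\ge0$, and these bounds add under smash products. The connectivity theorem implies that if $X\geq d$, then $\pi_{p,q}\sigma X=0$ for $p-q<d$.

**(C) Symplectic $K$-theory** [Hor], [Sch, Proposition 6.3, §9, Appendix A]. There is an $\mathbb A^1$-invariant spectrum $\mathrm{KSp}=GW^{[2]}$ whose cover $\tau_{\ge0}\mathrm{KSp}$ is the group completion of $\coprod_n B\mathrm{Sp}_{2n}$ under orthogonal sum. Here and below, truncations refer to Nisnevich homotopy sheaves. The Bass fundamental theorem and the identification of negative Grothendieck–Witt groups with Balmer's Witt groups give
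$$[G^j\wedge S^i,\mathrm{KSp}]\cong GW^{[2-j]}_{i-j}(F)\cong W^{2-i}(F)\qquad (j>i\ge0).$$
Moreover $W^r(F)=0$ unless $4\mid r$ [Bal, Theorem 5.6]. Fact (C) is the only input that uses the characteristic.

**(D) The bar filtration.** We say that $X$ *has layers* $X_0,X_1,\dots$ if it is the colimit of a sequence that starts at $0$ and has these successive cofibres. Let a group object $H$ in spaces act on a spectrum $D$. The skeleta of the bar construction show that the homotopy orbit spectrum $D_{hH}$ has layers
$$(\Sigma H)^{\wedge r}\wedge D,\qquad r\ge0 .$$
In particular, the pointed space $BH$ has layers $(\Sigma H)^{\wedge r}$ for $r\ge1$. Its first stage is the canonical map $\Sigma H\to BH$.

## 3. Inverting an action of $\mathbb G_m$

An *equivariant* space or spectrum is one equipped with an action of the sheaf of groups $\mathbb G_m$. Limits, colimits, truncations, $\Sigma^\infty$ and $\Omega^\infty$ are computed on underlying objects. Smash products carry the diagonal action. The filtration (D) is functorial, so it is equivariant whenever its data are.

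For an equivariant spectrum $X$, restrict the action $\mathbb G_{m+}\wedge X\to X$ to obtain a natural map
$$\theta_X\colon G\wedge X\to X .$$
Define
$$h_i(X)=\operatorname*{colim}_j\,[\sigma(G^j\wedge S^i),\sigma X],$$
with transition maps $x\mapsto\sigma\theta_X\circ(\sigma G\wedge x)$.

These are the homotopy groups of a colimit of mapping spectra out of the compact objects $\sigma G^j$. Hence $h_*$ sends equivariant cofibre sequences to long exact sequences and commutes with sequential colimits. By (B),
$$X\ge d\quad\Longrightarrow\quad h_i(X)=0\ \text{ for } i<d. \tag{1}$$

**Lemma 1** (desuspension). *If $[G^j\wedge S^i,X]_{\mathbb A^1}=0$ for all large $j$, then $h_i(X)=0$.*

*Proof.* Let $x\in[\sigma(G^j\wedge S^i),\sigma X]$. By (A), for all large $m$ we have $\sigma G^m\wedge x=\sigma y$ for some
$$y\in[G^{m+j}\wedge S^i,\;G^m\wedge X]_{\mathbb A^1}.$$
The image of $x$ under $m$ transition maps is therefore $\sigma$ applied to
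$$\theta_X\circ(G\wedge\theta_X)\circ\dots\circ(G^{m-1}\wedge\theta_X)\circ y\ \in\ [G^{m+j}\wedge S^i,X]_{\mathbb A^1}.$$
This group is zero for large $m$. ∎

Call an equivariant spectrum $X$ a *sphere* if $\sigma X\simeq S^{p,q}$ for some $p,q$. Since $\sigma X$ is invertible, its action map has the form $u_X\wedge\sigma X$ for a unique element
$$u_X\in[\sigma\mathbb G_{m+},\mathbf 1].$$
This group is a ring, with product induced by the diagonal of $\mathbb G_m$. Its identity $1$ is the projection $\mathbb G_{m+}\to S^0$, so $1|_G=0$. The following are immediate from the definitions:

- $\sigma\theta_X=(u_X|_G)\wedge\sigma X$;
- $u_{X\wedge Y}=u_Xu_Y$, and $u_X=1$ if the action is trivial;
- $u_X$ is invariant under equivariant maps that are $\mathbb A^1$-equivalences.

Let $T_w$ be the sphere $\mathbb A^1/(\mathbb A^1\smallsetminus0)$, with $t\in\mathbb G_m$ acting by multiplication by $t^w$. Put $u=u_{T_1}$.

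**Lemma 2** (parity). *We have $u^2=1$, and $u|_G$ equals $\eta$ up to a unit of $\pi_{0,0}\mathbf 1$.*

*Proof.* Collapsing $\mathbb A^1$ to a point gives an equivariant $\mathbb A^1$-equivalence
$$T_w\to\operatorname{cofib}(\mathbb G_{m+}\to S^0)=\Sigma G,$$
where $t$ acts on $\mathbb G_m$ by translation by $t^w$. Inversion on $\mathbb G_m$ exchanges the cases $w=1$ and $w=-1$. Thus $u_{T_{-1}}=u$.

Consequently $u^2$ describes the action of $\operatorname{diag}(t,t^{-1})$ on
$$T_1\wedge T_{-1}=\mathbb A^2/(\mathbb A^2\smallsetminus0).$$
This matrix is a product of elementary matrices over $F[t,t^{-1}]$. Multiplying their off-diagonal entries by $s\in\mathbb A^1$ gives an $\mathbb A^1$-homotopy between the action map and the trivial action map. So $u^2=1$.

The equivalence $T_1\to\Sigma G$ also shows that $(u|_G)\wedge\sigma G=\sigma\mu$, where $\mu\colon G\wedge G\to G$ is the restriction of the multiplication of $\mathbb G_{m+}$.

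The standard open covers of $\mathbb A^2\smallsetminus0$ and $\mathbb P^1$ present the Hopf map, up to $\mathbb A^1$-equivalence, as the map on homotopy pushouts induced by
$$(\mathbb G_m\leftarrow\mathbb G_m\times\mathbb G_m\to\mathbb G_m)\longrightarrow(*\leftarrow\mathbb G_m\to *),\qquad (x,y)\mapsto x^{-1}y .$$
On suspension spectra, this is $\Sigma\mu$ precomposed with inversion on the first factor $G$. Inversion is an automorphism, which proves the second claim. ∎

Call a sphere $X$ *even* if $u_X=1$, and *odd* if $u_X=u$. For an even sphere, the transition maps defining $h_*(X)$ are zero. For an odd sphere, they are multiplication by a unit multiple of $\eta$. So if $\sigma X\simeq S^{p,q}$, then
$$h_i(X)\cong\begin{cases}0& X\text{ even},\\ \pi_{i-p,-q}\mathbf 1[\eta^{-1}]& X\text{ odd}.\end{cases} \tag{2}$$

## 4. Symplectic $K$-theory

Let $V_n=\mathbb A^{2n}$ have symplectic form $\omega$ and symplectic basis $e_1,f_1,\dots,e_n,f_n$. Let $t\in\mathbb G_m$ act on $V_n$ by
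$$d_t(e_k)=e_k,\qquad d_t(f_k)=tf_k .$$
Since $d_t$ multiplies $\omega$ by $t$, conjugation by $d_t$ defines an action of $\mathbb G_m$ on $\mathrm{Sp}_{2n}$.

These actions commute with block sums and fix the permutations of the $2\times2$ blocks. So $\mathbb G_m$ acts on the symmetric monoidal groupoid $\coprod_nB\mathrm{Sp}_{2n}$, and hence on its group completion. By (C), this makes
$$E=\tau_{\ge1}\mathrm{KSp}$$
an equivariant spectrum. We compute $h_3(E)$ and $h_4(E)$ in two ways.

**Proposition 3.** $h_3(E)=h_4(E)=0$.

*Proof.* As $\mathrm{KSp}$ is $\mathbb A^1$-invariant, the map $E\to\mathrm{KSp}$ extends over $LE$. By (B), the extension lifts to a map $LE\to E$, which is a retraction of $E\to LE$. Thus $E$ is $\mathbb A^1$-invariant.

For $i\ge0$ we have $[G^j\wedge S^{i+1},\tau_{\le0}\mathrm{KSp}]=0$. Hence for $j>i$,
$$[G^j\wedge S^i,E]_{\mathbb A^1}=[G^j\wedge S^i,E]\hookrightarrow[G^j\wedge S^i,\mathrm{KSp}]\cong W^{2-i}(F).$$
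The last group is zero for $i=3,4$. Now apply Lemma 1. ∎

Call an equivariant spectrum $X$ *negligible* if $h_i(X)=0$ for all $i\le5$. Negligible spectra are closed under suspension, extensions and sequential colimits. By (1) and (2), they include all $X\ge6$ and all even spheres.

**Proposition 4.** *There are an odd sphere $P$ with $\sigma P\simeq S^{4,2}$ and an equivariant map $P\to E$ whose cofibre is negligible.*

*Proof.* Let $B$ be the suspension spectrum of the pointed space $B\mathrm{Sp}=\operatorname{colim}_nB\mathrm{Sp}_{2n}$. We construct equivariant maps $P\to B\to E$, each with negligible cofibre.

*Step 1: the spheres.* Let $Q_n$ be the homogeneous space of cosets of $\mathrm{Sp}_{2n-2}$ in $\mathrm{Sp}_{2n}$, for $n\geq 1$. Over a local ring, every pair $(v,w)$ with $\omega(v,w)=1$ extends to a symplectic basis. So $g\mapsto(ge_n,gf_n)$ identifies $Q_n$ with the variety of such pairs.

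The projection
$$Q_n\to V_n\smallsetminus0,\qquad g\mapsto ge_n,$$
is a Zariski-locally trivial bundle of affine spaces, and hence an $\mathbb A^1$-equivalence. It is equivariant because $d_t$ fixes $e_n$. Therefore
$$D_n=\operatorname{cofib}(Q_{n+}\to S^0)$$
is connected by equivariant $\mathbb A^1$-equivalences to
$$V_n/(V_n\smallsetminus0)=(T_0\wedge T_1)^{\wedge n}.$$
Thus $\sigma D_n\simeq S^{4n,2n}$, $D_n\ge2n$, and $u_{D_n}=u^n$.

Put $P=D_1$. Since $Q_1=\mathrm{Sp}_2$, we have $P=\Sigma\,\mathrm{Sp}_2$ equivariantly. The sphere $P$ is odd. By Lemma 2, the spheres $P\wedge P$ and $D_2$ are even.

We also need the estimate $\Sigma\,\mathrm{Sp}_4\ge2$. Apply (D) to the free action of $\mathrm{Sp}_2$ on $\mathrm{Sp}_4$. The cofibre of $\mathrm{Sp}_4\to Q_2$ has layers $P^{\wedge r}\wedge\mathrm{Sp}_{4+}$ with $r\ge1$, so it is $\ge2$. Also $Q_2\ge3$, since $Q_2$ is $\mathbb A^1$-equivalent to $\mathbb A^4\smallsetminus0$. The spectrum $\Sigma\,\mathrm{Sp}_4$ is an extension of $\Sigma Q_2$ by that cofibre, which gives the estimate.

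*Step 2: the map $P\to B$.* Taking homotopy orbits of $Q_{n+}\to S^0\to D_n$ under $\mathrm{Sp}_{2n}$ gives
$$B\mathrm{Sp}_{2n}/B\mathrm{Sp}_{2n-2}\simeq(D_n)_{h\mathrm{Sp}_{2n}} .$$
By (D), this has equivariant layers $(\Sigma\,\mathrm{Sp}_{2n})^{\wedge r}\wedge D_n$ for $r\ge0$. Step 1 describes them as follows.

| | $r=0$ | $r=1$ | $r\ge2$ |
|---|---|---|---|
| $n=1$ | $P$ | $P\wedge P$ (even) | $\ge6$ |
| $n=2$ | $D_2$ (even) | $\ge6$ | $\ge6$ |
| $n\ge3$ | $\ge6$ | $\ge6$ | $\ge6$ |

The first layer gives the map $P\to B$. Every other layer is negligible and $\ge4$. Hence $B/P$ is negligible, $B/P\ge4$, and $B\ge2$.

It follows that $B\wedge B$ is negligible too. Indeed, $P\wedge P$ is an even sphere. The cofibre of $P\wedge P\to B\wedge B$ is an extension of $B\wedge(B/P)$ by $(B/P)\wedge P$, and both of these are $\ge6$.

*Step 3: the map $B\to E$.* Put $Z_n=\Omega^\infty\Sigma^nE$. As for any spectrum,
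$$E\simeq\operatorname*{colim}_n\Sigma^{-n}\Sigma^\infty Z_n. \tag{3}$$

The space $Z_0$ is the identity component of the group completion of $\coprod_nB\mathrm{Sp}_{2n}$. The natural map $B\mathrm{Sp}\to Z_0$ is equivariant, because the object $V_1$ used for stabilization is fixed by the action. By the group completion theorem [MS], this map is an integral homology isomorphism on stalks. So it induces an equivalence $B\simeq\Sigma^\infty Z_0$, and (3) gives the map $B\to E$.

The space $Z_{n+1}$ is the classifying space of its loop group $Z_n$. By (D), it has layers $(\Sigma Z_n)^{\wedge r}$ for $r\ge1$, and its first stage is the structure map $\Sigma Z_n\to Z_{n+1}$. Since $Z_0\ge2$, induction gives $Z_n\ge n+2$.

The cofibre of the $n$-th map in (3) therefore has layers
$$\Sigma^{-n-1}(\Sigma Z_n)^{\wedge r}\ \ge\ r(n+3)-n-1,\qquad r\ge2 .$$
This bound is at least $6$ unless $(n,r)=(0,2)$. In that case the layer is $\Sigma(B\wedge B)$, which is negligible by Step 2. Hence $E/B$ is negligible, and so is $E/P$. ∎

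## 5. Proof of the theorem

By Proposition 4, the map $h_i(P)\to h_i(E)$ is an isomorphism for $i\le4$. For $k=1,2$, formula (2) and Proposition 3 give
$$\pi_{k-2,-2}\mathbf 1[\eta^{-1}]\cong h_{k+2}(P)\cong h_{k+2}(E)=0 .$$
Multiplication by $\eta$ identifies the groups $\pi_{n+k,n}\mathbf 1[\eta^{-1}]$ for all $n$. This proves the statement about groups, over every field of characteristic not two.

For the sheaves, first work over the prime field $F_0$ of $F$. The sheaves $\underline\pi_{n+k,n}\mathbf 1[\eta^{-1}]$ are strictly $\mathbb A^1$-invariant. By continuity, their values on a finitely generated field $K/F_0$ are the corresponding homotopy groups over $K$, which we have just shown to vanish. A strictly $\mathbb A^1$-invariant sheaf over a perfect field that vanishes on all finitely generated extensions is zero [Hoy, Theorem 2.7].

Equivalently, the map of truncations $\mathbf 1[\eta^{-1}]_{\le2}\to\mathbf 1[\eta^{-1}]_{\le0}$ for the homotopy $t$-structure is an equivalence over $F_0$. The extension $F/F_0$ is essentially smooth, so base change commutes with these truncations [Hoy, Lemma 2.2]. Hence the sheaves vanish over $F$ as well. ∎

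**Remark.** The argument stops at the second stem because the filtration contains the odd spheres $P^{\wedge3}$ and $D_3$, both of connectivity 6. The range is sharp, since the third $\eta$-inverted stem is nonzero [AM, BH].
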